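\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\l{\lambda}
\def\dv{\operatorname{div}}
\def\av{\operatorname{av}}
\def\Vol{\operatorname{Vol}}
\numberwithin{equation}{section}

\begin{document}

\title[Nonpositively curved Einstein four-manifolds]{Volume and signature of nonpositively curved Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed oriented Einstein four-manifold with sectional curvature $K\le 0$ and scalar curvature $S<0$ satisfies $\int S^2\ge 32\pi^2(2\chi+|\tau|)$, with equality exactly for quotients of $\mathbb H^2\times\mathbb H^2$. This determines the least possible volume in terms of the Euler characteristic. We also show that $\chi>\frac{21}{8}|\tau|$, where the previous constant was $\frac{15}{8}$. If $K\le \frac{S}{48}$, we obtain the sharp inequality $\chi\ge3|\tau|$, with equality exactly for complex hyperbolic quotients. The underlying estimates require only $\delta W^+=0$ and constant scalar curvature.
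\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following problem. All manifolds are connected.

\begin{question}\label{question}
What are the optimal inequalities between the volume, the Euler characteristic $\chi$, and the signature $\tau$ of a closed oriented Einstein four-manifold with nonpositive sectional curvature?
\end{question}

For nonnegative sectional curvature, a complete classification has recently been announced \cite{OAI1,OAI2}. For nonpositive curvature there are examples that are not locally symmetric, due to Fine and Premoselli \cite{FP20}, so inequalities are what one can hope for.

The first answer was Hitchin's inequality $\chi\ge(3/2)^{3/2}|\tau|$ \cite{Hitchin74}. Gursky and LeBrun \cite{GL99} found the pointwise estimate $|W^+|+|W^-|\le |S|/\sqrt6$ for Einstein metrics whose sectional curvature does not change sign. Here $S$ is the scalar curvature and $W^\pm$ are the two halves of the Weyl tensor. Their estimate gives
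\begin{equation}\label{old}
\int_M S^2\,dg\ge\tfrac{192}{5}\pi^2\chi\qquad\text{and}\qquad \chi\ge\tfrac{15}{8}|\tau|,
\end{equation}
and we know of no better constants in this generality. Di Cerbo \cite{DiCerbo25} characterized the metrics that saturate the pointwise estimate, and obtained a sharp signature inequality for K\"ahler--Einstein metrics. Without the Einstein condition, Ville \cite{Ville85} proved $\chi\ge3|\tau|$ for negatively $\frac14$-pinched metrics.

Our aim is to go beyond pointwise estimates, and we first fix some notation. We regard $W^\pm$ as trace-free symmetric endomorphisms of the bundles $\Lambda^\pm$ of self-dual and anti-self-dual two-forms. Their eigenvalues are $\l_1^\pm\le\l_2^\pm\le\l_3^\pm$, and $|W^\pm|^2=\sum_i(\l_i^\pm)^2$. We often drop the superscript $+$. On an Einstein four-manifold, the extreme sectional curvatures at a point are
\begin{equation}\label{sec}
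K_{\max}=\tfrac{S}{12}+\tfrac12(\l_3^++\l_3^-),\qquad K_{\min}=\tfrac{S}{12}+\tfrac12(\l_1^++\l_1^-).
\end{equation}
If the manifold is closed, then (see \cite[Chapter 6]{Besse})
\begin{equation}\label{GB}
8\pi^2\chi=\int_M\Big(|W^+|^2+|W^-|^2+\tfrac{S^2}{24}\Big)dg,\qquad
12\pi^2\tau=\int_M\big(|W^+|^2-|W^-|^2\big)dg.
\end{equation}
If $K\le0$ and $S=0$, the metric is flat, so we assume $S<0$ throughout. The scale-invariant form of the volume is $\int_M S^2dg$. By \eqref{GB} it is at most $192\pi^2\chi$, with equality exactly for hyperbolic metrics. Our first result gives the optimal bound from the other side.

\begin{theorem}\label{thm volume}
Let $(M^4,g)$ be a closed oriented Einstein four-manifold with $K\le0$ and $S<0$. Then
\[
\int_M S^2\,dg\ \ge\ 32\pi^2\big(2\chi+|\tau|\big).
\]
Equality holds if and only if the universal cover is a product of two hyperbolic planes of the same curvature.
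\end{theorem}

Thus the best constant in the first inequality of \eqref{old} is $64$. This settles the part of Question \ref{question} that compares the volume with $\chi$. For the signature we have the next two results.

\begin{theorem}\label{thm signature}
Let $(M^4,g)$ be a closed oriented Einstein four-manifold with $K\le0$ and $S<0$. Then $\chi>\frac{21}{8}|\tau|$.
\end{theorem}

\begin{theorem}\label{thm MY}
Let $(M^4,g)$ be a closed oriented Einstein four-manifold with $K\le\frac{S}{48}<0$. Then the following statements hold.
\begin{enumerate}
\item $\int_M S^2dg\ge32\pi^2(2\chi+3|\tau|)$. Equality holds if and only if $M$ or a double cover of $M$ is K\"ahler for one of its orientations.
\item $\chi\ge3|\tau|$. Equality holds if and only if the universal cover is the complex hyperbolic plane, up to scaling.
\end{enumerate}
\end{theorem}

For comparison, $K_{\max}=\frac S{12}$ on real hyperbolic space and $K_{\max}=\frac S{24}$ on the complex hyperbolic plane. Inequalities of the form (1) and (2) were obtained by LeBrun \cite{LeBrun95} on manifolds with a suitable nonzero Seiberg--Witten invariant. Theorem \ref{thm MY} makes no assumption on the smooth structure. For Einstein metrics, it also lowers Ville's pinching constant.

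\begin{corollary}\label{cor pinching}
Let $(M^4,g)$ be a closed oriented Einstein four-manifold with $K_{\max}\le\frac2{11}K_{\min}<0$ at every point. Then $\chi\ge3|\tau|$, with equality only for complex hyperbolic quotients.
\end{corollary}

\begin{remark}
We do not settle the signature part of Question \ref{question} under the sole assumption $K\le0$. By Theorem \ref{thm signature} and the complex hyperbolic examples, the optimal constant lies in $[\frac{21}{8},3]$. We expect it to be $3$, but we do not prove this.
\end{remark}

These theorems come from estimates that involve only one half of the Weyl tensor. They hold whenever that half is divergence free and $S$ is constant, which is automatic for Einstein metrics. Write $\av(f)$ for the average of $f$ over $M$.

\begin{theorem}\label{thm half}
Let $(M^4,g)$ be a closed oriented four-manifold with $\delta W^+=0$ and $S=-12$.
\begin{enumerate}
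\item If $\l_3\le2$, then $\av|W^+|^2\le3+3\av(\l_3)$.
\item If $\l_3\le L$ for a constant $L\ge2$, then $\av|W^+|^2<2L^2$.
\item If $\l_3\le\frac32$, then $\av|W^+|^2\le6$.
\end{enumerate}
Equality holds in (1) or (3) if and only if $(\l_1,\l_2,\l_3)\equiv(-2,1,1)$. In that case $M$ or a double cover of $M$ is K\"ahler.
\end{theorem}

The pointwise bound under $\l_3\le L$ is $|W^+|^2\le6L^2$, so part (2) gains a factor of three. It has the following consequence, where the pointwise bound yields only Cheung's inequality $c_2\le3c_1^2$ \cite{Cheung}.

\begin{corollary}\label{cor KE}
A closed K\"ahler--Einstein surface with $S<0$ and nonpositive holomorphic sectional curvature satisfies $c_2<\frac{11}{9}c_1^2$.
\end{corollary}

We end the introduction with an outline of the method. The starting point is the idea of Li and Zhang \cite{LZ22}. They treat the individual eigenvalues of $W^+$ as functions satisfying elliptic inequalities, and they retain the gradient terms computed by Derdzi\'nski \cite{Derdzinski83}. Under their hypothesis $\l_2\ge-\frac{S}{12}$, the function $\l_3-\l_1$ is subharmonic. Under an upper curvature bound the reaction terms have no sign, so we integrate instead.

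The gradient terms in the equation for $\l_1$ are then spent on controlling a second identity, the formula for the divergence of the Lee form of the bottom eigenform. That formula is classical in Hermitian geometry \cite{Gauduchon84}. Eigenforms were used in a related way by Wu \cite{Wu21}, LeBrun \cite{LeBrun21}, and Catino and Dameno \cite{CD26}, who work with the top eigenvalue and assume that it is simple.

We assume no simplicity. Instead we observe that $\l_3\le L$ forces $\l_1$ to be simple wherever $\l_1<-L/2$. We construct a vector field supported in that region whose divergence is bounded below by an explicit function of the eigenvalues. Cutting off an eigenframe identity by functions of the eigenvalues goes back to the work of de Almeida and Brito \cite{AB90} on hypersurfaces.

Theorems \ref{thm volume} and \ref{thm signature} are proved in Section 2, and Theorem \ref{thm MY} in Section 3.

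\section{The Nonpositively Curved Case}

We begin with two propositions that are used in both sections. In them, $(M^4,g)$ is closed and oriented, $\delta W^+=0$, and $S=-12$. Set
\[
x=-\l_1\ge0,\qquad p=\l_3-\l_2,\qquad V=3x^2-6x-p^2.
\]
Since $W^+$ is trace free,
\begin{equation}\label{algebra}
\l_3=\tfrac12(x+p),\qquad \l_2-\l_1=2x-\l_3,\qquad 0\le p\le3x,\qquad |W^+|^2=\tfrac32x^2+\tfrac12p^2.
\end{equation}
Let $\Omega$ be the open set where $\l_1<\l_2$. On $\Omega$ the function $x$ is smooth and positive. Locally there is a smooth eigenform $\omega_1$ for $\l_1$ with $|\omega_1|^2=2$, unique up to sign. Define $J_1$ by $\omega_1=g(J_1\cdot,\cdot)$, and put $(\dv\omega_1)_b=\nabla^a(\omega_1)_{ab}$. We identify vectors and one-forms. Then
\[
\theta=-J_1\dv\omega_1
\]
does not depend on the sign of $\omega_1$, so it is a smooth vector field on $\Omega$.

\begin{proposition}\label{prop identities}
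The following statements hold.
\begin{enumerate}
\item $\int_M V\,dg\le0$.
\item At each point of $\Omega$ there is a tangent vector $\nu$ such that
\begin{align}
3x\,\theta&=p\nu-2\nabla x,\label{first}\\
\Delta x&=V+\frac{2|\nabla x|^2}{3x}+\frac{9x^2-p^2}{6x}|\nu|^2,\label{second}\\
\dv\theta&=4-2x+\frac{4|\nabla x|^2-4p\langle\nabla x,\nu\rangle-(9x^2-p^2)|\nu|^2}{18x^2}.\label{third}
\end{align}
\item If $(x,p)\equiv(2,0)$, then $\omega_1$ is parallel. The case $(x,p)\equiv(2,2)$ cannot occur.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop main}
Suppose that $\l_3\le L$ for a constant $L>0$. Define functions $u$ and $y$ on $M$ by
\[
x=\tfrac L2(1+u),\qquad y=\min\{u,\tfrac85\},
\]
and let
\[
P=u^2\Big(x-2+\frac{(y-1)p^2}{3x}\Big)\quad\text{where }u>0,\qquad P=0\quad\text{where }u\le0.
\]
Then $\int_MP\,dg\le0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop identities}]
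We use two standard Weitzenb\"ock formulas. The first holds when $\delta W^+=0$, and the second holds for every self-dual two-form $\omega$ (see \cite{Derdzinski83,LeBrun21}):
\begin{align}
\Delta W^+&=\tfrac S2W^+-6(W^+)^2+2|W^+|^2I,\label{W1}\\
(d\delta+\delta d)\omega&=\nabla^*\nabla\omega-2W^+\omega+\tfrac S3\omega.\label{W2}
\end{align}
By \eqref{W1} and \eqref{algebra}, a unit eigenvector $\eta$ for $\l_1$ satisfies $-\langle(\Delta W^+)\eta,\eta\rangle=V$.

(1) We use the barrier of \cite{LZ22}. Extend such an $\eta$ from a point by parallel transport along radial geodesics. Then $-\langle W^+\eta,\eta\rangle$ touches $x$ from below at that point, and its Laplacian there equals $V$.

Locally $x$ is the maximum of a family of functions that is bounded in $C^2$, so $x$ is semiconvex. Its distributional Laplacian is therefore a measure with nonnegative singular part. The density of the absolutely continuous part is the pointwise Laplacian, which exists almost everywhere and is at least $V$ by the barrier. The total mass is zero, and (1) follows.

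(2) Near the given point, complete $\omega_1$ to a smooth orthogonal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$ with $|\omega_i|^2=2$. Arrange that the associated almost complex structures satisfy $J_1J_2=J_3$, and that $W^+\omega_i=\l_i\omega_i$ at the given point. Write
\[
\nabla\omega_i=\alpha_k\otimes\omega_j-\alpha_j\otimes\omega_k
\]
for cyclic permutations $(i,j,k)$ of $(1,2,3)$, and put $\theta_k=-J_k\alpha_k$. Then $\dv\omega_1=J_2\alpha_3-J_3\alpha_2$, so $\theta=\theta_2+\theta_3$. We take $\nu=\theta_3-\theta_2$.

At the given point, the $\omega_1$-component of the equation $\delta W^+=0$ reads
\[
J_1\nabla\l_1+(\l_1-\l_2)J_2\alpha_3-(\l_1-\l_3)J_3\alpha_2=0.
\]
Applying $J_1$ gives $\nabla\l_1=(\l_2-\l_1)\theta_3+(\l_3-\l_1)\theta_2$. Since $\l_2-\l_1=\frac12(3x-p)$ and $\l_3-\l_1=\frac12(3x+p)$, this is \eqref{first}.

Next let $\eta=\omega_1/\sqrt2$. Differentiating $W^+\eta=\l_1\eta$ gives
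\begin{equation}\label{diff}
(\nabla W^+)\eta=(\nabla\l_1)\eta+(\l_1-W^+)\nabla\eta .
\end{equation}
Hence $\nabla\l_1=\langle(\nabla W^+)\eta,\eta\rangle$ and
\[
\Delta\l_1=\langle(\Delta W^+)\eta,\eta\rangle+2\langle(\l_1-W^+)\nabla\eta,\nabla\eta\rangle.
\]
In our notation this is Derdzi\'nski's formula
\[
\Delta x=V+(3x-p)|\theta_3|^2+(3x+p)|\theta_2|^2
=V+\tfrac{3x}2\big(|\theta|^2+|\nu|^2\big)-p\langle\theta,\nu\rangle.
\]
Eliminating $\theta$ by \eqref{first} yields \eqref{second}.

Finally, the definition of $\theta$ gives $\dv\theta=|\delta\omega_1|^2-\langle\omega_1,d\delta\omega_1\rangle$, and $|\delta\omega_1|=|\theta|$. Since $\omega_1$ is self-dual and has constant length, \eqref{W2} gives
\[
\langle\omega_1,d\delta\omega_1\rangle=\tfrac12\langle\omega_1,(d\delta+\delta d)\omega_1\rangle=|\theta_2|^2+|\theta_3|^2-2\l_1+\tfrac S3.
\]
Therefore
\[
\dv\theta=4-2x+2\langle\theta_2,\theta_3\rangle=4-2x+\tfrac12\big(|\theta|^2-|\nu|^2\big).
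\]
Eliminating $\theta$ from the right side by \eqref{first} yields \eqref{third}.

(3) In both cases $\Omega=M$. If $(x,p)\equiv(2,0)$, then $V=0$, so $\nu=0$ by \eqref{second} and $\theta=0$ by \eqref{first}. Thus $\theta_2=\theta_3=0$, which means that $\nabla\omega_1=0$. If $(x,p)\equiv(2,2)$, then $V=-4$, so $\nu\ne0$ everywhere by \eqref{second}. Then \eqref{third} gives $\dv\theta<0$ everywhere, which is impossible on a closed manifold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop main}]
By \eqref{algebra}, the hypothesis $\l_3\le L$ gives
\begin{equation}\label{range}
u\le3,\qquad 0\le p\le\tfrac L2(3-u),\qquad \l_2-\l_1\ge Lu.
\end{equation}
In particular $\{u>0\}\subset\Omega$. On $\{u>0\}$ regard $a=u^2$ and $B=yu^2$ as functions of $x$, and let primes denote derivatives in $x$. Consider the locally Lipschitz vector field
\[
X=f\nabla x-B\theta,\qquad f=\frac{2(a-B)}{3x}.
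\]
Almost everywhere we have
\[
\dv X=f'|\nabla x|^2+f\Delta x-B'\langle\nabla x,\theta\rangle-B\dv\theta.
\]
On $\{u=\frac85\}$ either one-sided derivative may be used, because $\nabla x=0$ almost everywhere on that set.

Substitute \eqref{first}, \eqref{second} and \eqref{third}. The terms without $\nabla x$ or $\nu$ add up to $fV+2B(x-2)=2P$. The remaining terms give
\begin{equation}\label{divX}
\begin{split}
18x^2(\dv X-2P)={}&4(3xa'-a)|\nabla x|^2-2p(3xB'-2B)\langle\nabla x,\nu\rangle\\
&+(2a-B)(9x^2-p^2)|\nu|^2.
\end{split}
\end{equation}
We claim that the right side is nonnegative. Since $x\frac{d}{dx}=(1+u)\frac d{du}$, we have $3xa'-a=u(6+5u)>0$. It therefore suffices to show that
\[
p^2(3xB'-2B)^2\le4u(6+5u)(2a-B)(9x^2-p^2).
\]
By \eqref{range}, $p^2\le\frac{L^2}4(3-u)^2$ and $9x^2-p^2\ge\frac{L^2}4\cdot8u(u+3)$. Since $2a-B>0$, it is enough to verify
\begin{equation}\label{disc}
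(3-u)^2(3xB'-2B)^2\le32u^2(u+3)(6+5u)(2a-B).
\end{equation}

If $0<u\le\frac85$, then $3xB'-2B=u^2(9+7u)$ and $2a-B=u^2(2-u)$. The right side of \eqref{disc} minus the left side equals
\[
u^4\big(423+120u-118u^2+8u^3-49u^4\big).
\]
The polynomial in parentheses is concave. It equals $423$ at $u=0$ and exceeds $24$ at $u=\frac85$, so it is positive in between.

If $\frac85\le u\le3$, then $3xB'-2B=\frac85u(6+4u)$ and $2a-B=\frac25u^2$. Now \eqref{disc} becomes
\[
\big((3-u)(6+4u)\big)^2\le5u^2(u+3)(6+5u).
\]
On this interval the left side decreases and the right side increases. At $u=\frac85$ the left side is less than $302$ and the right side is greater than $824$. This proves the claim, so $\dv X\ge2P$ almost everywhere on $\{u>0\}$.

It remains to integrate. The function $x$ is Lipschitz on $M$. By \eqref{diff} and \eqref{range}, $|\theta|\le C/u$ on $\{u>0\}$. Since $f=O(u^2)$ and $B=O(u^3)$, we get $|X|\le Cu^2$. Let
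\[
\phi_\varepsilon=\min\{1,\max\{0,u/\varepsilon-1\}\}.
\]
Then $\phi_\varepsilon X$ is Lipschitz with compact support in $\{u>0\}$. Also $|\nabla\phi_\varepsilon|\le C/\varepsilon$, and $\nabla\phi_\varepsilon=0$ where $u>2\varepsilon$. Hence
\[
2\int_M\phi_\varepsilon P\,dg\le\int_M\phi_\varepsilon\dv X\,dg=-\int_M\langle\nabla\phi_\varepsilon,X\rangle\,dg\le C\varepsilon.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

Parts (1) and (2) of Theorem \ref{thm half} now reduce to comparing $P$ with $|W^+|^2$.

\begin{proof}[Proof of Theorem \ref{thm half}(1) and (2)]
We start with (2). Put $\ell=L/2$ and $r=p/\ell$, so that $0\le r\le3-u$. Define
\[
H(u,r)=u^2\Big(u-1+\frac{(y-1)r^2}{3(1+u)}\Big)\quad\text{for }u>0,\qquad H=0\quad\text{for }u\le0.
\]
Then $P=\ell H+(L-2)\max\{u,0\}^2$ and $|W^+|^2=\ell^2\big(\frac32(1+u)^2+\frac12r^2\big)$. We claim that
\begin{equation}\label{claim8}
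\tfrac{12}5H\ge\ell^{-2}|W^+|^2-8,\qquad\text{with equality only if }(u,r)=(1,2).
\end{equation}

If $u\le0$, then $|W^+|^2\le6x^2\le6\ell^2$, and the inequality is strict. If $u>0$, both sides are affine in $r^2$, so we need only check $r=0$ and $r=3-u$.

At $r=0$ put $v=u-1>-1$. The difference of the two sides is
\[
\tfrac{12}5v^3+\tfrac{33}{10}v^2-\tfrac{18}5v+2.
\]
This is at least $2$ if $v\le0$. If $v\ge0$, it is positive because its quadratic part has negative discriminant.

At $r=3-u$ the right side of \eqref{claim8} is $2u^2-2$. For $u\le\frac85$ we have
\begin{equation}\label{edge}
H(u,3-u)=\frac{u^2(u-1)(u^2-3u+12)}{3(1+u)},
\end{equation}
and hence
\[
\tfrac{12}5H-(2u^2-2)=\frac{2(u-1)^2(2u^3-4u^2+15u+5)}{5(1+u)}.
\]
This is nonnegative and vanishes only at $u=1$. For $u\ge\frac85$ we have $\frac{12}5H\ge\frac{12}5u^2(u-1)>2u^2-2$. This proves \eqref{claim8}.

Since $L\ge2$, it follows that $|W^+|^2-2L^2\le\frac{12}5\ell P$. Proposition \ref{prop main} then gives $\av|W^+|^2\le2L^2$. Equality would force $(u,r)\equiv(1,2)$ and $L=2$. Then $(x,p)\equiv(2,2)$, which Proposition \ref{prop identities}(3) excludes. This proves (2).

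For (1), take $L=2$, so that $P=H$ and $r=p$. We claim that
\[
F:=\tfrac92P-|W^+|^2+3+3\l_3\ge0,\qquad\text{with equality only if }(x,p)=(2,0).
\]
If $u\le0$, then $x\le1$ and $p\le3$. So $|W^+|^2\le\frac32+\frac32p<3+3\l_3$, and $F>0$. If $u>0$, then
\begin{equation}\label{F}
F=\tfrac32(u-1)^2(3u+2)+\tfrac32p+c(u)p^2
\end{equation}
for some function $c$. Where $c(u)\ge0$ the claim is immediate. Where $c(u)<0$, the expression \eqref{F} is concave in $p$. It is then enough to show that it is positive at $p=3-u$, where it equals $\frac92H+3-2u^2$.

For $u\ge1$ we have $H\ge0$, so $\frac92H\ge\frac{12}5H\ge2u^2-2$ by \eqref{claim8}. For $0<u\le1$, we insert $u^2-3u+12\le12$ and $\frac{u}{1+u}\le\frac12$ into \eqref{edge}. This gives $\frac92H\ge-9u(1-u)$, and so
\[
\tfrac92H+3-2u^2\ge7u^2-9u+3>0.
\]
This proves the claim.

Integrating it and using Proposition \ref{prop main}, we obtain (1). Equality forces $(x,p)\equiv(2,0)$, that is, $(\l_1,\l_2,\l_3)\equiv(-2,1,1)$, and the converse is clear. In that case $\omega_1$ is parallel by Proposition \ref{prop identities}(3). It is thus a K\"ahler form on $M$, or on the double cover that fixes its sign.
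\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm volume}]
Rescale so that $S=-12$, and orient $M$ so that $\tau\ge0$. Put $w_\pm=\av|W^\pm|^2$. Then \eqref{GB} becomes
\begin{equation}\label{GB2}
8\pi^2\chi=(6+w_++w_-)\Vol(M),\qquad12\pi^2\tau=(w_+-w_-)\Vol(M).
\end{equation}
By \eqref{sec}, $\l_3^++\l_3^-\le2$. Both terms are nonnegative, so each is at most $2$. Theorem \ref{thm half}(1) gives $w_+\le3+3\av(\l_3^+)$.

Let $x^-$, $p^-$, $V^-$ be the quantities associated with $W^-$. Since $p^-\le\frac32\l_3^-\le3$, we have
\begin{equation}\label{minus}
|W^-|^2-\tfrac12V^-=3x^-+(p^-)^2=6\l_3^--p^-(3-p^-)\le6\l_3^-.
\end{equation}
Proposition \ref{prop identities}(1), applied with the opposite orientation, gives $w_-\le6\av(\l_3^-)$. Therefore
\[
2w_++w_-\le6+6\av(\l_3^++\l_3^-)\le18.
\]
By \eqref{GB2},
\[
32\pi^2(2\chi+\tau)=\big(48+\tfrac{16}3(2w_++w_-)\big)\Vol(M)\le144\Vol(M)=\int_MS^2dg.
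\]

Suppose that equality holds. Then $W^+$ has eigenvalues $(-2,1,1)$ everywhere, and $\l_3^++\l_3^-\equiv2$, so $\l_3^-\equiv1$. Equality in \eqref{minus} together with $p^-\le\frac32$ gives $p^-\equiv0$. Hence $W^-$ also has eigenvalues $(-2,1,1)$.

By Proposition \ref{prop identities}(3), the universal cover carries two parallel orthogonal complex structures of opposite orientations. They commute, and their product is a parallel symmetric involution with two-dimensional eigenspaces. By de Rham's theorem the universal cover is a product of two surfaces. Each has curvature $-3$ by the Einstein condition. Conversely, quotients of this product have $w_+=w_-=6$, so equality holds for them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm signature}]
With the same normalization and orientation, Theorem \ref{thm half}(2) with $L=2$ gives $w_+<8$. By \eqref{GB2},
\[
8\pi^2\big(\chi-\tfrac{21}8\tau\big)=\big(6-\tfrac34w_++\tfrac{11}4w_-\big)\Vol(M)>0.\qedhere
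\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor KE}]
Use the complex orientation and normalize $S=-12$, so that $w_+=6$. The holomorphic sectional curvatures at a point are the numbers $-2+\frac12\langle W^-\eta,\eta\rangle$, where $\eta$ ranges over the unit vectors of $\Lambda^-$. Hence $\l_3^-\le4$, and Theorem \ref{thm half}(2) for the opposite orientation gives $w_-<32$. Since $c_2=\chi$ and $c_1^2=2\chi+3\tau$, formula \eqref{GB2} gives
\[
\frac{c_2}{c_1^2}=\frac{12+w_-}{36}<\frac{11}9.\qedhere
\]
\end{proof}

\section{The Negatively Curved Case}

The number $8$ in \eqref{claim8} cannot be lowered when $L=2$, because $P$ vanishes at the eigenvalues $(-2,0,2)$. When $\l_3\le\frac32$, however, the same function $P$ detects the K\"ahler value $6$.

\begin{proposition}\label{prop sharp}
In the setting of Proposition \ref{prop main}, let $L=\frac32$. Then
\[
\tfrac{54}{25}P\ge|W^+|^2-6
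\]
at every point, with equality only where $(x,p)=(2,0)$.
\end{proposition}

\begin{proof}
If $u\le0$, then $|W^+|^2\le6x^2\le\frac{27}8$, and the inequality is strict. Let $u>0$, and let $G$ be the left side minus the right side. Using $x=\frac34(1+u)$, we find
\begin{equation}\label{G}
G=\frac{3(3u-5)^2(48u+55)}{800}+\Big(\frac{24u^2(y-1)}{25(1+u)}-\frac12\Big)p^2.
\end{equation}
The first term is nonnegative. It vanishes only at $u=\frac53$, that is, at $x=2$.

If $u\ge\frac85$, the coefficient of $p^2$ is $\frac{72u^2}{125(1+u)}-\frac12$. This is increasing in $u$ and positive at $u=\frac85$. The proposition follows in this range.

Now let $0<u\le\frac85$. Then $G$ is affine in $p^2$ and positive at $p=0$. By \eqref{range}, it remains to check the value $p=\frac34(3-u)$. There \eqref{G} gives $G=\frac{3E}{800(1+u)}$, where
\begin{align*}
E&=(3u-5)^2(48u+55)(1+u)+3(3-u)^2(48u^3-48u^2-25u-25)\\
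&=144u^5-576u^4+1572u^3-2316u^2+700u+700.
\end{align*}
In terms of $s=u-\frac32>-\frac32$,
\[
E=22+232s+s^2h(s),\qquad h(s)=1842+1356s+504s^2+144s^3.
\]
The function $h$ is increasing, since $h'$ has negative discriminant. Moreover $h(-\frac32)=456$ and $h(-1)=846$.

If $s\ge-1$, then $E\ge22+232s+846s^2>0$, because $232^2<4\cdot22\cdot846$. If $s\le-1$, then $E\ge22+232s+456s^2>0$, because $456s^2\ge456|s|$. Thus $G>0$ whenever $0<u\le\frac85$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm half}(3)]
Integrate Proposition \ref{prop sharp} and apply Proposition \ref{prop main} with $L=\frac32$. This gives $\av|W^+|^2\le6$, with equality exactly when $(x,p)\equiv(2,0)$. The K\"ahler form is then obtained as in part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm MY}]
Normalize $S=-12$ and orient $M$ so that $\tau\ge0$. The hypothesis reads $K\le-\frac14$, so $\l_3^++\l_3^-\le\frac32$ by \eqref{sec}. Theorem \ref{thm half}(3) gives $w_\pm\le6$. By \eqref{GB2},
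\begin{align*}
\int_MS^2dg-32\pi^2(2\chi+3\tau)&=16(6-w_+)\Vol(M)\ge0,\\
8\pi^2(\chi-3\tau)&=(6-w_++3w_-)\Vol(M)\ge0.
\end{align*}

Equality in the first line means $w_+=6$, and then $M$ or a double cover is K\"ahler. Conversely, if $M$ or a double cover is K\"ahler for some orientation, then $w_+=6$ or $w_-=6$. Since $w_-\le w_+\le6$, we get $w_+=6$ in either case.

Equality in the second line means $w_+=6$ and $W^-\equiv0$. The universal cover is then a complete K\"ahler--Einstein surface with $W^-=0$. Its holomorphic sectional curvature is constant and negative, so it is the complex hyperbolic plane. Conversely, complex hyperbolic quotients have $w_+=6$ and $w_-=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor pinching}]
Normalize $S=-12$ and put $t=\l_3^++\l_3^-$. Since $\l_1^\pm\le-\frac12\l_3^\pm$, formula \eqref{sec} gives $K_{\max}=-1+\frac t2$ and $K_{\min}\le-1-\frac t4$. The pinching hypothesis therefore implies $t\le\frac32$. Hence $K\le\frac S{48}$, and Theorem \ref{thm MY} applies.
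\end{proof}

\end{document}
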